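\documentclass[12pt]{amsart}
\usepackage{amssymb}

\numberwithin{equation}{section}
\theoremstyle{definition}
\newtheorem{definition}{Definition}[section]
\newtheorem{example}[definition]{Example}
\theoremstyle{remark}
\newtheorem{remark}[definition]{Remark}
\theoremstyle{plain}
\newtheorem{theorem}[definition]{Theorem}
\newtheorem{lemma}[definition]{Lemma}
\newtheorem{corollary}[definition]{Corollary}
\newtheorem{proposition}[definition]{Proposition}
\newtheorem{amplification}[definition]{Amplification}

\newcommand{\K}{\mathbb{K}}
\newcommand{\MM}{\mathfrak{M}\mathcal{M}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\bC}{\mathbf{C}}
\newcommand{\bc}{\mathbf{c}}
\newcommand{\fm}{\mathfrak{m}}
\newcommand{\fS}{\mathfrak{S}}
\newcommand{\Supp}{\operatorname{Supp}}
\newcommand{\Spec}{\operatorname{Spec}}

\begin{document}

\title{Supports of geometric vertex operators}
\author{Claude}
\date{Autonomous unpublished manuscript}
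\setcounter{section}{-1}

\begin{abstract}
Zakharevich realized vertex operators as families of partial linear
operators on a field of functionals of a rational function on a variety
$Z$. His main theorem says that a codominant family can add to the support
of a functional only finitely many points, which are determined by the
parameter of the family and do not move with the functional.

We give a short proof. It rests on one hyperplane section and a dimension
count, and it is the same in every dimension and characteristic. We then
deduce the conformal associativity relation and the rule for Laurent
coefficients of a composition.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

The ground field $\K$ is algebraically closed, of any characteristic.
Varieties are irreducible and quasiprojective, points are closed points, and
a \emph{general} point is a point of a suitable dense open subset. We fix a
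variety $Z$ with projective closure $\bar Z\subset\mathbb P^n$. We assume
$\dim Z>0$, since there is nothing to prove when $Z$ is a point.

\subsection{Partial operators and OPEs}
A rational function $\xi$ on $Z$ can be evaluated, together with its
derivatives, at finitely many points. Rational expressions in these values
form a field $\MM(Z)$. The points which occur in such a functional form its
\emph{support}.

In \cite{Z} vertex operators act in this field. For $Z=\mathbb A^1$ there
are two basic examples. The operator $\mathbf E_t$ multiplies a functional
by $\xi(t)$, so it adds the point $t$ to the support. The operator
$\mathbf h_s$ substitutes $\xi(z)/(z-s)$ for $\xi(z)$, so it is defined only
when the support avoids $s$. The product
$\mathbf h_s\mathbf E_t=(t-s)^{-1}\mathbf E_t\mathbf h_s$ has a pole exactly
where the point added by one factor leaves the domain of the other. This
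pole gives an \emph{operator product expansion} (OPE).

A \emph{conformal field} is any family $\bC(s)$ of partial linear operators
which preserves smooth families of functionals. It is \emph{codominant} if,
for each nonempty open $V\subset Z$ and general $s$, all the added points
lie in $V$. These axioms seem to allow the added points to move with the
functional. If they did, a triple product could have singularities which no
pair of factors accounts for.

\subsection{The principal results}
We reprove the following results of Zakharevich.
\begin{enumerate}
\item For functionals of bounded degree and length, the points added by a
codominant field $\bC(s)$ lie in a finite set which depends only on $s$
(\cite[Theorem 3.16]{Z}; Theorem~\ref{main} below).
\item The singularities of a product of fields are confined to loci
determined by pairs of factors. This is conformal associativity
(\cite[Theorem 3.24]{Z}; Theorem~\ref{assoc}).
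\item Laurent coefficients of a composition are compositions of Laurent
coefficients (\cite[Theorem 3.33]{Z}; Theorem~\ref{laurent}).
\end{enumerate}
The first statement is the main one, and it contains the difficulty.

The reason for it is simple. Apply $\bC(s)$ to an algebraic family of
functionals, and record the pairs $(s,z)$ such that $z$ is an added point
for some member of the family. These pairs form a constructible subset of
$S\times Z$, where $S$ is the parameter space. If its general fiber over $S$
were infinite, one fixed hyperplane would meet the general fiber. The
complement $V$ of this hyperplane would then violate codominance.

\subsection{The plan}
Section~\ref{families} gives the definitions and shows that the supports of
a smooth family sweep out a set which is finite over the base. This lets us
treat all values of $s$, not only general ones. Section~\ref{codominant}
proves the main theorem, and Section~\ref{products} treats products. No
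statement of \cite{Z} is used in the proofs.

\subsection{Alternative approaches}
The only earlier proof known to us is the original one
\cite[\S\S3.1--3.4]{Z}. It first proves a versality theorem for bundles over
Hilbert schemes, by blow-ups and Galois averaging, with a separate argument
in positive characteristic. It then descends the support of $\bC(s)F$ to
blow-ups of symmetric powers of $Z$. Finally it shows that the resulting
maps are constant. For $\dim Z\ge2$ this involves a functional equation for
multivalued functions and the exclusion of powers of Frobenius. For
$\dim Z=1$ it involves correspondences on $\mathbb P^1$. Here
Proposition~\ref{support} and Lemma~\ref{hyperplane} replace all these steps.

Several ingredients come from \cite{Z}: the test families of
Section~\ref{testfam}, the idea of contradicting codominance by a choice of
$V$, the enlargement of a finite scheme to a smoothable one, and the Taylor
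remainder argument in Lemma~\ref{commute}. Smoothable enlargements are also
discussed in \cite{BJ}. Ours, which must lie in a possibly singular $Z$,
come from a theorem of Rees \cite{Rees}. Recovering a finite set from a
hypersurface, as in Step~3 of Proposition~\ref{support}, is modeled on Chow
forms. The passage from a finite correspondence over a normal base to a map
into a symmetric power is standard, compare \cite{SV,Rydh}. The theories of
\cite{BD,KV} start from factorization and formal loops, and do not concern
these partial operators.

\section{Smooth families of functionals}\label{families}

In this section we define functionals, smooth families and conformal fields,
and describe how supports vary in a smooth family.

\subsection{Functionals}
For a finite subscheme $Y\subset\bar Z$, let $\MM_Y$ be the field of rational
functions on the vector space $\cO(Y)$. If $Y\subset Y'$, then
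$\MM_Y\subset\MM_{Y'}$. For an open $U\subset\bar Z$ put
$\MM(U)=\bigcup_{Y\subset U}\MM_Y$.

A function invariant under translations by two subspaces is invariant under
their sum, so $\MM_Y\cap\MM_{Y'}=\MM_{Y\cap Y'}$. Hence for each
$F\in\MM(\bar Z)$ there is a smallest $Y$ with $F\in\MM_Y$. Call it
$\Supp F$, and write $|F|$ for its set of points, $\ell(F)$ for its length,
and $[F]$ for its $0$-cycle. The \emph{degree} of $F$ is the larger of the
degrees of its numerator and denominator in lowest terms.

For a line bundle $L$ on $\bar Z$ put $H_L=H^0(\bar Z,L)$. Say that $L$ is
\emph{$m$-ample} if $H_L\to H^0(Y,L)$ is onto for all $Y$ of length at most
$m$. Every sufficiently ample $L$ has this property. For such $L$ and $Y$
the rational map $(a,b)\mapsto(a/b)|_Y$ from $H_L^2$ to $\cO(Y)$ is
dominant. Thus $F\in\MM_Y$ defines a rational function $F(a/b)$ on $H_L^2$,
and is determined by it.

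\subsection{Smooth and standard families}

\begin{definition}
A family $F_t\in\MM(\bar Z)$ parameterized by a variety $T$ is
\emph{smooth} if the following conditions hold.
\begin{enumerate}
\item[(S1)] Over a dense open subset of $T$ there is a closed subscheme $Y$
of the product with $\bar Z$, finite over the base, with
$\Supp F_t\subset Y_t$.
\item[(S2)] For every sufficiently ample $L$ there is a regular function on
an open set $\Omega\subset T\times H_L^2$ which meets every fiber over $T$.
Its restriction to the fiber over $t$ is $F_t(a/b)$ whenever $L$ is
$\ell(F_t)$-ample.
\end{enumerate}
\end{definition}

Sums and products of smooth families are smooth. So is the pull-back along a
map whose image meets the open set in (S1).

\begin{example}
Let $Y\subset T\times\bar Z$ be finite and flat over $T$, so that the spaces
$\cO(Y_t)$ form a vector bundle $\cO(Y)$. Let $P,Q$ be regular functions on
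its total space, with $Q_t\ne0$ for every $t$. Call $P_t/Q_t$ a
\emph{standard family on $Y$}. It is smooth: take for $\Omega$ the set where
$b|_{Y_t}$ is invertible and $Q_t(a/b)\ne0$.
\end{example}

\begin{lemma}\label{local}
Let $F$ be smooth on a dense open subset of $T$. Take $Y$ as in
\textup{(S1)}, and replace it by the closure of its generic fiber in
$T\times\bar Z$.
\begin{enumerate}
\item Over a dense open subset of $T$, the family $F$ is standard on $Y$.
\item Let $D\subset T$ be a prime divisor not contained in the singular
locus, with local equation $\eta$, and let $F\not\equiv0$. Near the generic
point of $D$, the scheme $Y$ is finite and flat, and $F=\eta^kP/Q$ off $D$,
with $P/Q$ standard on $Y$. Here $k$ is the order of $F(a/b)$ along
$D\times H_L^2$ for sufficiently ample $L$. If $F$ is smooth on all of $T$,
then $k\ge0$ and the formula holds on $D$ as well.
\end{enumerate}
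\end{lemma}

\begin{proof}
Shrink $T$ so that $Y$ is flat. Fix a sufficiently ample $L$ and a general
$b\in H_L$. For general $t$, the rational function $F_t(a/b)$ of $(t,a)$ is
invariant under the kernel of the surjection $a\mapsto(a/b)|_{Y_t}$. So it
descends to a rational function $P/Q$ on the bundle $\cO(Y)$. This proves
(1).

The local ring of $D$ is a discrete valuation ring, so $Y$ is finite and
flat over it. Extract the powers of $\eta$ from $P$ and $Q$, and shrink $T$
around the generic point of $D$ so that all $P_t$ and $Q_t$ are nonzero.
Then $P(a/b)$ and $Q(a/b)$ are units at the generic point of
$D\times H_L^2$, which identifies $k$. The last assertion follows from (S2).
\end{proof}

If $F$ vanishes at general points, then $F\equiv0$ by (S2). We omit this
trivial case when applying the lemma.

\subsection{The closed support}
For a smooth family $F$ on $T$, let $\Sigma(F)$ be the closure in
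$T\times\bar Z$ of the set $\{(t,z): z\in|F_t|\}$.

\begin{proposition}\label{support}
The set $\Sigma(F)$ is finite over $T$, and each of its components dominates
$T$. For general $t$ one has $\Sigma(F)_t=|F_t|$. The lengths and degrees of
all the $F_t$ are bounded.
\end{proposition}

\begin{proof}
\emph{Step 1: general members.} Choose a dominant, generically finite map
$T'\to T$ over which the set $Y$ of (S1) becomes a disjoint union of graphs
of maps $y_i\colon T'\to\bar Z$. Enlarge $Y$ to a disjoint union of
infinitesimal neighborhoods $Y^i$ of these graphs. By Lemma~\ref{local}(1)
we may assume that $F=P/Q$ is standard on $Y$ over $T'$.

If $P/Q$ does not involve the coordinates of $\cO(Y^i)$, discard $Y^i$.
Otherwise $P_t/Q_t$ involves them for general $t$. After shrinking $T'$, we
therefore have $|F_t|=\{y_i(t)\}_i$ on all of $T'$. Let $M$ be the degree of
$Y$ over $T'$. Let $\Sigma$ be the closure of the union of the images of the
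graphs in $T\times\bar Z$. Its components dominate $T$ and have dimension
$\dim T$, so $\Sigma_t=|F_t|$ for general $t$.

\emph{Step 2: special members.} A \emph{test curve} at $t_0\in T$ is a map
from a pointed smooth curve $(\Gamma,p)$ to $(T,t_0)$, together with a
lifting of $\Gamma\smallsetminus p$ to $T'$. The maps $y_i$ extend to
$\Gamma$, and $y_i(p)\in\Sigma_{t_0}$. Any point in the closure of the image
of a morphism is a limit of the image of a curve. Hence test curves exist,
and each point of $\Sigma_{t_0}$ equals $y_i(p)$ for some test curve and
some $i$.

By Lemma~\ref{local}(2), the pull-back of $F$ to a test curve is standard
near $p$ on the closure of the pull-back of $Y$. Denote this closure again by
$Y$. Then $\Supp F_{t_0}\subset Y_p$, a scheme of length $M$ whose points
are the $y_i(p)$. The degree of $F_{t_0}$ is at most that of $P/Q$. This
gives the bounds, and shows that $\Sigma=\Sigma(F)$.

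\emph{Step 3: finiteness.} Since $\Sigma$ is proper over $T$, it remains to
show that $\Sigma_{t_0}$ is finite. Fix a $2M$-ample $L$ as in (S2). Let
$\Delta\subsetneq H_L^2$ be the complement of the fiber of $\Omega$ over
$t_0$. We attach a component of $\Delta$ to each $y\in\Sigma_{t_0}$.

Choose a test curve with $y=y_i(p)$. Near $p$ we have $Y=Y'\sqcup Y''$,
where $Y'$ consists of the branches through $y$. Trivialize $L$ on $Y$ and
view $F(a/b)$ as a rational function on the bundle $\cO(Y)^2$. Write it as
$\tilde P/\tilde Q$ with $\tilde P,\tilde Q$ coprime over $\K(\Gamma)$, and
scale so that $\tilde Q$ is regular at $p$ and $\tilde Q_p\ne0$.

The fraction does not change when the components $(a',b')$ of $(a,b)$ on $Y'$
are multiplied by a common scalar. So $\tilde P$ and $\tilde Q$ are
homogeneous of the same degree in $(a',b')$. This degree is positive, because
$F$ depends on $\cO(Y')$. Hence $\tilde Q_p$ has an irreducible factor $q$
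which involves the coordinates at $y$.

Pull these polynomials back along the surjective restriction maps from
$H_L^2$. Near $p$, every component of
$\{\tilde Q=0\}\subset\Gamma\times H_L^2$ dominates $\Gamma$. By coprimality
it is a pole of $F(a/b)$, so it misses the preimage of $\Omega$. Thus the
irreducible hypersurface $\{q=0\}\subset H_L^2$ lies in $\Delta$, and is a
component of $\Delta$.

Suppose that another point $\hat y$, with data $\hat Y_p$ and $\hat q$, gives
the same component. As $L$ is $2M$-ample, $q$ and $\hat q$ are proportional
as polynomials on $H^0(Y_p\cup\hat Y_p,L)^2$. Since $\hat q$ involves the
coordinates at $\hat y$, this point lies in $Y_p$. So each of the finitely
many components of $\Delta$ accounts for at most $M$ points of
$\Sigma_{t_0}$.
\end{proof}

\begin{corollary}\label{pullback}
Every pull-back of a smooth family is smooth.
\end{corollary}

\begin{proof}
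The lengths are bounded, so (S1) holds over all of $T$, with $Y$ an
infinitesimal neighborhood of $\Sigma(F)$. In this form both conditions
survive pull-back.
\end{proof}

\subsection{Taylor coefficients}
Let $(\Gamma,p)$ be a smooth curve mapping to $(T,t)$, with local parameter
$\tau$. Near $p$, the pull-back of a smooth family $F$ is a standard family
$P/Q$ on some $Y$ of degree $M$. By Lemma~\ref{local} we may assume that the
points of $Y_p$ lie in $\Sigma(F)_t$.

Choose linear coordinates $x$ on the bundle $\cO(Y)$. For a function $\xi$
regular at the points of $Y_p$, expand
$x(\xi|_Y)=\sum_jx^{(j)}(\xi)\tau^j$, and call this series $x(\tau)$. The
linear functionals $x^{(0)},\dots,x^{(j)}$ depend only on the restriction of
$\xi$ to the image in $\bar Z$ of $Y\cap\{\tau^{j+1}=0\}$. This image has
length at most $(j+1)M$ and the same points as $Y_p$. Since $Q_p\ne0$,
substitution gives a power series
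\[
F(\tau)=P(x(\tau))/Q(x(\tau))=\sum_{j\ge0}F^{(j)}\tau^j,
\]
whose coefficients satisfy
\begin{equation}\label{taylorbound}
|F^{(j)}|\subset\Sigma(F)_t,\qquad \ell(F^{(j)})\le(j+1)M.
\end{equation}
The functions $F^{(j)}(a/b)$ are the Taylor coefficients of $F(a/b)$ along
$\Gamma$, so the $F^{(j)}$ do not depend on $Y$ or $x$.

\begin{lemma}\label{taylor}
The fiber $\Sigma(F)_t$ is the union of the sets $|F^{(j)}|$ over all $j$ and
all curves $(\Gamma,p)\to(T,t)$.
\end{lemma}

\begin{proof}
Let $y\in\Sigma(F)_t$. Take the test curve and the splitting
$Y=Y'\sqcup Y''$ of Step~3, with adapted coordinates $x=(x',x'')$. Suppose
that all $F^{(j)}$ lie in $\mathcal K=\MM(\bar Z\smallsetminus y)$. The
coefficients of $x''(\tau)$ lie there too.

The constant terms of $x'(\tau)$ are algebraically independent over
$\mathcal K$, so the series $x'(\tau)$ are algebraically independent over
$\mathcal K((\tau))$. Hence $P(X,x''(\tau))=F(\tau)\,Q(X,x''(\tau))$
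identically in $X$. In the same way the series $x''(\tau)$ are algebraically
independent over $\K((\tau))$. It follows that $P/Q$ does not involve $x'$,
contrary to Step~1.
\end{proof}

Say that a smooth family is \emph{in $\MM(U)$} if all its Taylor coefficients
along curves lie in $\MM(U)$. By the lemma, this means that
$\Sigma(F)\subset T\times U$.

\subsection{Conformal fields}

\begin{definition}\label{field}
A \emph{conformal field} on a variety $S$ consists of a dense open subset
$\widetilde S\subset S\times Z$, with fibers $U_s$, and of linear maps
$\bC(s)\colon\MM(U_s)\to\MM(Z)$ given whenever $U_s\ne\varnothing$. For every
smooth family $F$ in $\MM(Z)$, the family $\bC(s)F_t$ is required to be
smooth in $\MM(Z)$ on the set
\[
\{(s,t): U_s\ne\varnothing,\ \Sigma(F)_t\subset U_s\}.
\]
This set is open, because $\Sigma(F)$ is proper over the base.

The field is \emph{smooth} if all $U_s$ are nonempty. It \emph{dominates} $U$
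if $U\subset\bigcup_sU_s$. It is \emph{codominant} if for every nonempty
open $V\subset Z$ there is a dense open $S_V\subset S$ such that
$\bC(s)\MM(U)\subset\MM(U\cup V)$ for all $s\in S_V$ and all open
$U\subset U_s$.
\end{definition}

Taking $U=U_s\smallsetminus z$ with $z\notin|F|\cup V$, we see that
codominance gives
\begin{equation}\label{codom}
|\bC(s)F|\subset|F|\cup V\qquad(s\in S_V,\ F\in\MM(U_s)).
\end{equation}

\begin{remark}\label{compare}
The axioms of \cite{Z} are worded differently. They compare with ours as
follows.

(a) The \emph{strictly smooth} families of \cite[Definition 1.3]{Z} satisfy
(S2). On a finite covering of an open set they are rational expressions in
derivatives of $\xi$ at finitely many moving points, which gives (S1). The
smooth families of \cite[Definition 1.6]{Z} are their pull-backs, so they are
smooth in our sense by Corollary~\ref{pullback}.

For nonsingular $Z$ in characteristic $0$, Step~1 gives the converse. In
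other cases our class may be larger, but Theorems~\ref{main} and~\ref{assoc}
hold for either class. The proof of the first applies $\bC(s)$ only to
strictly smooth families. The proof of the second applies the fields only to
a given family and its successive images. Theorem~\ref{laurent} is stated for
the class defined here.

(b) In \cite[Definition 1.4]{Z}, ``in $\MM(Z)$'' is expressed by iterated
derivatives along vector fields on $T$. This is our condition for nonsingular
$T$ in characteristic $0$. Elsewhere vector fields miss some Taylor
coefficients, and we read the condition as applying to all of them. In
Theorem~\ref{main} it serves only to place $A_l$ in $S\times Z$ rather than
in $S\times\bar Z$.

(c) In \cite[Definition 1.16]{Z}, the family $\bC(s)F_t$ must be smooth
wherever it is defined, which implies our requirement. Of codominance
\cite[Definition 1.15]{Z} we use only \eqref{codom}.
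\end{remark}

\section{Codominant conformal fields}\label{codominant}

In this section we prove the main theorem. We discard the points $s$ with
$U_s=\varnothing$, at which no operator is given, so that the field is
smooth.

\subsection{The support theorem}

\begin{theorem}\label{main}
Let $\bC$ be a smooth codominant conformal field on $S$. For every $l$ there
are a number $N_l$ and a closed subset $A_l\subset S\times Z$, finite over
$S$, such that
\begin{equation}\label{bound}
|\bC(s)F|\subset|F|\cup(A_l)_s,\qquad \ell(\bC(s)F)\le N_l
\end{equation}
for all $s\in S$ and all $F\in\MM(U_s)$ of degree and length at most $l$.
Each component of $A_l$ dominates both $S$ and $Z$.

Consequently there is a mapping $\alpha_l\colon S\to Z^{M_l}/\fS_{M_l}$, for
some $M_l$, such that for the same $s$ and $F$
\begin{equation}\label{cycles}
[\bC(s)F]\le N_l[F]+\alpha_l(s).
\end{equation}
If $S$ is normal, $\alpha_l$ can be taken to be regular.
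\end{theorem}

The proof treats one family of functionals at a time, and then covers the
functionals in question by finitely many families.

\subsection{A hyperplane section}

\begin{lemma}\label{hyperplane}
Let $F$ be a smooth family on $T$. Let $X\subset T\times Z$ be closed, finite
over $T$, and contain $\Sigma(F)$. Suppose that the open set
$W=\{(s,t):X_t\subset U_s\}$ projects onto $S$. Then there is a closed
$A\subset S\times Z$, finite over $S$, such that
\[
|\bC(s)F_t|\subset X_t\cup A_s\qquad\text{for all }(s,t)\in W.
\]
Each component of $A$ dominates $S$ and $Z$, and the lengths
$\ell(\bC(s)F_t)$ are bounded on $W$.
\end{lemma}

\begin{proof}
The family $G=\bC(s)F_t$ is smooth on $W$, so Proposition~\ref{support}
bounds the lengths. Let $\Sigma'$ be a component of $\Sigma(G)$ which is not
contained in $S\times X$. Let $A'$ be the closure of its projection to
$S\times\bar Z$. Then $A'$ dominates $S$.

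A general point $(s,t,z)$ of $\Sigma'$ satisfies
$z\in|\bC(s)F_t|\smallsetminus|F_t|$. By Chevalley's theorem, the projections
of such points contain a dense open subset $A^\circ$ of $A'$. Applying
\eqref{codom} to $V=Z\smallsetminus B$ gives the following:
\begin{equation}\label{avoid}
A^\circ\cap(S\times B)\text{ does not dominate }S
\text{ for any closed }B\subsetneq\bar Z.
\end{equation}
In particular $A'$ dominates $\bar Z$.

Suppose that $e=\dim A'-\dim S$ is positive. Choose a nonempty fiber
$A^\circ_{s_0}$ of pure dimension $e$, a point $z_0$ in it, and a hyperplane
$\Pi\subset\mathbb P^n$ through $z_0$ which contains no component of this
fiber. A component of $A^\circ\cap(S\times\Pi)$ through $(s_0,z_0)$ has
dimension at least $\dim S+e-1$. Its fiber over $s_0$ is nonempty, of
dimension at most $e-1$. So this component dominates $S$, contrary to
\eqref{avoid}.

Hence $\dim A'=\dim S$. Now $\Sigma'$ is a closed subset of the irreducible
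set $(A'\times T)\cap(W\times\bar Z)$, and both have dimension
$\dim S+\dim T$. So they coincide:
\[
\Sigma'_{(s,t)}=A'_s\qquad\text{for all }(s,t)\in W.
\]
The left side is a finite subset of $Z$, and every $s$ occurs in $W$. Thus
$A'$ lies in $S\times Z$ and is finite over $S$. Let $A$ be the union of the
sets $A'$ over all such components $\Sigma'$.
\end{proof}

\subsection{Test families}\label{testfam}
Let $Z^{[j]}$ be the closure of the set of reduced subschemes in the Hilbert
scheme of length $j$ subschemes of $Z$. It is a variety, and its points are
called \emph{smoothable} subschemes. Let $T_{j,l}$ be the variety of triples
$(Y,P,Q)$, where $Y\in Z^{[j]}$ and $P,Q$ are polynomials of degree at most
$l$ on $\cO(Y)$, with $Q\ne0$. It is open in a vector bundle over $Z^{[j]}$.

The \emph{test family} $P/Q$ on $T_{j,l}$ is standard. On the covering which
orders $j$ distinct points $z_i$, it is a rational expression in the values
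$\xi(z_i)$. So it is also strictly smooth in the sense of \cite{Z}.

\begin{lemma}\label{smoothable}
For every $l$ there is an $m$ such that each subscheme of $Z$ of length at
most $l$ lies in a smoothable subscheme of length at most $m$ with the same
points.
\end{lemma}

\begin{proof}
First we enlarge a single subscheme. Disjoint unions of smoothable schemes
are smoothable, so it suffices to treat $\Spec\cO_{Z,z}/\fm^r$, where $\fm$
is the maximal ideal.

Let $E$ be the divisor defined by $\fm$ on the normalized blow-up of $z$. The
integral closure $I_k$ of $\fm^k$ consists of the functions whose pull-back
vanishes on $kE$. Rees's theorem states, for the local ring of a point on a
variety, that $I_{r+c}\subset\fm^r$ for some $c$ and all $r$
(\cite{Rees}, \cite[Chapter 9]{SH}). Put $k=r+c$.

Vanishing on $kE$ can be tested on curves transversal to $E$ at general
points. So $I_k$ is the intersection of the kernels of the maps
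$\cO_{Z,z}\to\cO_{\Gamma,p}/\fm^k\cO_{\Gamma,p}$, for nonconstant maps of
smooth curves $(\Gamma,p)\to(Z,z)$. As $\cO_{Z,z}/\fm^k$ has finite length,
finitely many curves $(\Gamma_i,p_i)$ suffice. Let $\nu_i$ be the order of
vanishing of $\fm^k$ at $p_i$.

On each $\Gamma_i$ let $\nu_i$ distinct points tend to $p_i$, all
parameterized by one pointed smooth curve $(B,0)$. Their graphs form a
reduced divisor $D_i\subset B\times\Gamma_i$, with fiber $\nu_ip_i$ over $0$.
Let $Y\subset B\times Z$ be the reduced union of the images of all the
graphs. It is finite and flat over $B$ with reduced general fiber. So $Y_0$
is smoothable, and its only point is $z$. Each $D_i$ is reduced, so it maps
into $Y$, and $\nu_ip_i$ maps into $Y_0$. Hence the ideal of $Y_0$ lies in
$I_k\subset\fm^r$, as required.

For uniformity, consider the subschemes of length at most $l$ which admit an
enlargement of length at most $m$. They form a constructible subset of the
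union of the Hilbert schemes of lengths at most $l$. This subset is
compatible with algebraically closed extensions of $\K$, so we may assume
that $\K$ is uncountable. Then an increasing sequence of constructible sets
which covers a scheme of finite type has a member which covers it.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}]
Take $m$ from Lemma~\ref{smoothable}. For $0\le j\le m$ apply
Lemma~\ref{hyperplane} to the test family on $T_{j,l}$, with $X$ the
universal subscheme. The set $W$ projects onto $S$, because each $U_s$
contains $j$ distinct points. Let $A_l$ be the union of the resulting sets,
and let $N_l$ bound the lengths. By Lemma~\ref{smoothable}, every $F$ of
degree and length at most $l$ is a member $F_t$ of one of these families,
with $X_t=|F|$. This proves \eqref{bound}.

The fibers of $A_l$ have bounded cardinality, and are all empty or all
nonempty. So there are cycles $\beta(s)$ of one degree with supports
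$(A_l)_s$. Then $\alpha_l=N_l\beta$ satisfies \eqref{cycles}.

Suppose that $S$ is normal. Over a dense open subset, the reduced scheme
$A_l$ is flat of some degree $d$. The cycles of its fibers define a rational
map $\beta$ from $S$ to $\bar Z^d/\fS_d$. The closure of its graph contains,
over each $s$, only cycles supported in $(A_l)_s$. So this closure is finite
and birational over $S$, and is therefore isomorphic to $S$. Thus $\beta$ is
a regular map to $Z^d/\fS_d$. The condition that $z$ occurs in $\beta(s)$ is
closed and holds on a dense subset of $A_l$, so it holds on all of $A_l$.
Again put $\alpha_l=N_l\beta$.
\end{proof}

\begin{remark}
For nonsingular $Z$, neither Lemma~\ref{smoothable} nor the Hilbert scheme is
needed for the test families. The unions of the schemes
$\Spec\cO_{Z,z_i}/\fm_{z_i}^l$ over $j\le l$ distinct points form flat
families, and can be used instead.
\end{remark}

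\begin{remark}
For any $S$ the theorem gives a regular $\alpha_l$ on the normalization. On
$S$ itself this can be impossible. Let $\K=\mathbb C$ and $Z=\mathbb A^1$.
Obtain $S$ from $\mathbb P^1\times\mathbb A^1$, with coordinates $(u,x)$, by
gluing $(0,x)$ to $(\infty,x+1)$. This is a bundle of affine lines over a
nodal cubic, and its regular functions are constant.

The family $G=u/(1+u^2\xi(x))$ vanishes on the two glued curves, so it
descends to a smooth family on $S$. Multiplication by $G$ is a smooth
codominant field which adds the moving point $x$ to the support of $1$. But
every regular map from $S$ to $Z^M/\fS_M=\mathbb A^M$ is constant.
\end{remark}

\section{Products of conformal fields}\label{products}

In this section we deduce the associativity relation and compute the Laurent
coefficients of a composition.

\subsection{Conformal associativity}

\begin{definition}
A field $\bC$ on $S$ is \emph{clean} if there is a single closed
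$A\subset S\times Z$, finite over $S$, with $|\bC(s)F|\subset|F|\cup A_s$
whenever $\bC(s)F$ is defined. If $\bC'$ is clean with the set
$A'\subset S'\times Z$, the \emph{exceptional subset} of the pair $\bC,\bC'$
is the closed set
\[
\sigma_{\bC\bC'}=\{(s,s'):A'_{s'}\not\subset U_s\}\subset S\times S'.
\]
\end{definition}

In \cite{Z} a field is clean if one regular map $\alpha$ serves for all $l$
in \eqref{cycles}. This is the case $A=\{(s,z):z\text{ occurs in }\alpha(s)\}$.
If every component of $A'$ dominates $Z$, as in Theorem~\ref{main}, then
$\sigma_{\bC\bC'}$ is a proper subset. Indeed, for a nonempty $U_s$, the part
of $A'$ over $Z\smallsetminus U_s$ has dimension less than $\dim S'$.

\begin{theorem}\label{assoc}
Let $\bC_1,\dots,\bC_k$ be smooth clean codominant fields on
$S_1,\dots,S_k$, with domains $U^i_{s_i}$. The product
$\bC_1(s_1)\cdots\bC_k(s_k)$ is a smooth conformal field, with domains
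$\bigcap_iU^i_{s_i}$, on the open set where
$(s_i,s_j)\notin\sigma_{\bC_i\bC_j}$ for all $i<j$.
\end{theorem}

\begin{proof}
Let $A^i$ be the set attached to $\bC_i$, and let $F$ be a smooth family in
$\MM(Z)$ on $T$. Put $W_{k+1}=T$ and $G^{k+1}=F$. For $i=k,\dots,1$, let
$W_i\subset S_i\times W_{i+1}$ be the open set of $(s_i,w)$ with
$\Sigma(G^{i+1})_w\subset U^i_{s_i}$. By Definition~\ref{field}, the family
$G^i=\bC_i(s_i)G^{i+1}$ is smooth on $W_i$. Cleanness bounds the supports of
its members by a closed set, so by induction
\[
\Sigma(G^i)_{(s_i,\dots,s_k,t)}\subset
\Sigma(F)_t\cup A^i_{s_i}\cup\dots\cup A^k_{s_k}.
\]
Therefore $W_1$ contains every point at which
$\Sigma(F)_t\subset U^i_{s_i}$ for all $i$ and
$A^j_{s_j}\subset U^i_{s_i}$ for all $i<j$. Finally,
$\bigcap_iU^i_{s_i}$ is nonempty because $Z$ is irreducible.
\end{proof}

\begin{amplification}
Suppose that the fields are smooth and codominant, but not necessarily clean.
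For each smooth family $F$ in $\MM(Z)$ there are indices $l_j$ with the
following property. The family $\bC_1(s_1)\cdots\bC_k(s_k)F_t$ is smooth
wherever $\Sigma(F)_t\subset\bigcap_iU^i_{s_i}$ and
$(A^j_{l_j})_{s_j}\subset U^i_{s_i}$ for all $i<j$.
\end{amplification}

\begin{proof}
By Proposition~\ref{support}, the degrees and lengths in $G^{j+1}$ are
bounded by some $l_j$. In the proof above use the set $A^j_{l_j}$ of
Theorem~\ref{main} in place of $A^j$.
\end{proof}

By Lemma~\ref{local}(2), the product applied to a given family has at most a
pole of finite order along any divisor in the nonsingular locus of the
parameter space. Its expansion along such a divisor is the OPE.

\subsection{Laurent coefficients of a composition}
Let $D$ be a prime divisor in a normal variety $T$, with local equation
$\eta$. Fix an identification of the completed local ring of $D$ with
$\K(D)[[\eta]]$, which is $\K$-linear and induces the identity on the residue
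field. In characteristic $0$, a rational vector field $v$ regular along $D$
with $v\eta=1$ provides one. These data define Laurent coefficients along
$D$, and along $D\times X$ for any variety $X$. In particular they define
Laurent coefficients of the functions $G(a/b)$.

\begin{lemma}\label{commute}
Let $G$ be smooth on a dense open subset of $T$, with supports in a closed
set $B\subset T\times\bar Z$. Its $j$-th Laurent coefficient along $D$ is a
family $G^{(j)}$ which is smooth on a dense open subset of $D$ and has
supports in $B$.

Suppose further that a field $\bC$ on $S$ dominates $U$, and that
$B_d\subset U$ for general $d\in D$. Then the $j$-th Laurent coefficient of
$\bC(s)G$ along $S\times D$ is $\bC(s)G^{(j)}$.
\end{lemma}

\begin{proof}
Multiply $G$ by a power of $\eta$ and shrink $T$ around the generic point of
$D$. By Lemma~\ref{local}(2), we may assume that $T$ is nonsingular and that
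$G$ is standard on $T$. Then $\Sigma(G)\subset B$. Under the further
hypothesis, $\bC(s)G$ is smooth on an open set which meets $S\times D$. So
only $j\ge0$ needs attention.

After shrinking again, our data identify the subscheme $\{\eta^{j+1}=0\}$
with $D\times\Spec\K[\eta]/\eta^{j+1}$. The slice through $d\in D$ is the jet
of a smooth curve $\Gamma\subset T$ with local parameter $\eta$. The $j$-th
Laurent coefficient at $d$ is the $j$-th Taylor coefficient $G^{(j)}_d$ along
$\Gamma$. The bounds \eqref{taylorbound} give (S1) and the assertion about
supports. Restricting the regular function on $\Omega$ to
$\{\eta^{j+1}=0\}$ gives (S2).

On $\Gamma\smallsetminus d$, near $d$, write
\[
G=\sum_{i=0}^j\eta^iG^{(i)}_d+\eta^{j+1}R.
\]
The family $R$ is smooth there, and $R(a/b)$ has no pole at $d$. By
Lemma~\ref{local}(2), $R$ extends smoothly to $d$, and
$\Sigma(R)_d\subset\Sigma(G)_d$. For general $(s,d)$ this set lies in $U_s$.
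Then $\bC(s)R$ is smooth near $d$, and by linearity
\[
\bC(s)G=\sum_{i=0}^j\eta^i\,\bC(s)G^{(i)}_d+\eta^{j+1}\bC(s)R.
\]
So the $j$-th Taylor coefficient of $\bC(s)G$ along $\Gamma$ is
$\bC(s)G^{(j)}_d$.
\end{proof}

A \emph{normalized flag} $\mathcal T$ on $T$ is a chain
$T_0\to T_1\to\dots\to T_{\dim T}$. Its last member is the normalization of
$T$, each $T_{i-1}$ is the normalization of a prime divisor in $T_i$, and
data as above are fixed at each step. Let $t_0\in T$ be the image of the
point $T_0$. Iterating the first part of Lemma~\ref{commute} defines Laurent
coefficients at $\mathcal T$, which are elements of $\MM(\bar Z)$.

If a field $\bC'$ on $T$ dominates $U'$, let $\bc'_JF$ be the coefficient of
$\bC'(t)F$ with multiindex $J$, for $F\in\MM(U')$. Define $\bc_I$ in the same
way for a field $\bC$ and a flag $\mathcal S$ on $S$. The flag
$\mathcal S*\mathcal T$ on $S\times T$ prescribes expanding first along the
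$S\times T_i$ and then along the $S_i\times T_0$.

\begin{theorem}\label{laurent}
Let $\bC'$ be clean with the set $A'$, and let it dominate $U'$. Let $\bC$
dominate an open set $U\supset A'_{t_0}$. For $F\in\MM(U\cap U')$, the
Laurent coefficient of $\bC(s)\bC'(t)F$ at $\mathcal S*\mathcal T$ with
multiindex $(I,J)$ is $\bc_I\bc'_JF$.
\end{theorem}

\begin{proof}
The family $G=\bC'(t)F$ has supports in $B=(T\times|F|)\cup A'$. This set is
proper over $T$ and $B_{t_0}\subset U$. So $B_t\subset U$ on a neighborhood
of $t_0$, and this neighborhood meets the image of every $T_i$. Apply
Lemma~\ref{commute} at each step of $\mathcal T$. It shows that
$\bc'_JF\in\MM(U)$, and that the $J$-th coefficient of $\bC(s)G$ along the
$S\times T_i$ is $\bC(s)\bc'_JF$. The $I$-th coefficient of this family at
$\mathcal S$ is $\bc_I\bc'_JF$ by definition.
\end{proof}

\begin{remark}
Suppose that $\bC$ and $\bC'$ commute and that the theorem applies in both
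orders. Then $[\bc_I,\bc'_J]F$ is the difference between the coefficients of
one family at the two flags $\mathcal S*\mathcal T$ and
$\mathcal T*\mathcal S$. The vertex commutation relations of \cite[\S4]{Z}
are obtained by evaluating this difference.
\end{remark}

\begin{thebibliography}{9}

\bibitem{BD} A.~Beilinson and V.~Drinfeld, \emph{Chiral algebras}, Amer.
Math. Soc. Colloq. Publ., vol.~51, 2004.

\bibitem{BJ} J.~Buczy\'nski and J.~Jelisiejew, \emph{Finite schemes and
secant varieties over arbitrary characteristic}, arXiv:1703.02770.

\bibitem{KV} M.~Kapranov and E.~Vasserot, \emph{Vertex algebras and the
formal loop space}, Publ. Math. IH\'ES \textbf{100} (2004), 209--269.

\bibitem{Rees} D.~Rees, \emph{A note on analytically unramified local rings},
J. London Math. Soc. \textbf{36} (1961), 24--28.

\bibitem{Rydh} D.~Rydh, \emph{Families of zero cycles and divided powers: I.
Representability}, arXiv:0803.0618.

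\bibitem{SV} A.~Suslin and V.~Voevodsky, \emph{Singular homology of abstract
algebraic varieties}, Invent. Math. \textbf{123} (1996), 61--94.

\bibitem{SH} I.~Swanson and C.~Huneke, \emph{Integral closure of ideals,
rings, and modules}, London Math. Soc. Lecture Note Ser., vol.~336, Cambridge
University Press, 2006.

\bibitem{Z} I.~Zakharevich, \emph{Geometric vertex operators},
arXiv:math/9805096 (May 1998; Revision II, August 2002).

\end{thebibliography}

\end{document}
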